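\documentclass[11pt]{amsart}
\usepackage[textwidth=420pt,hmarginratio=1:1,vmarginratio=1:1]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\Kc}{\mathsf{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wtV}{\widetilde{\mathsf{V}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\sgn}{sgn}

\title[Hodge--Riemann relations for the intersection product]
{An Elementary Proof of the Degree One Hodge--Riemann Relations for the
Intersection Product of Polytopes}
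\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52B45; 52A39; 52B05}

\begin{document}

\begin{abstract}
Wannerer equipped the polytope algebra with an intersection product and
proved an Alexandrov--Fenchel inequality for it, together with the injective
hard Lefschetz property and the Hodge--Riemann relations in degree one. We
give a short proof of these results in full generality. When the product is
written in terms of normal cones, the Hodge--Riemann form splits into an odd
and an even part. The first is a sum of squares, and the signature of the
second is found by an eigenvalue argument for a single matrix.
\end{abstract}

\maketitle

\section{Introduction}

McMullen's polytope algebra \cite{McMullen:Algebra} is generated by the
classes $[P]$ of polytopes $P\subseteq\RR^n$, subject to inclusion--exclusion
and translation invariance. Its original multiplication comes from Minkowski
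addition, and the Hodge--Riemann relations for that multiplication govern the
face numbers of simple polytopes \cite{McMullen:Simple}. Wannerer
\cite{Wannerer} found a second multiplication, the \emph{intersection product}
\begin{equation}\label{eq:def}
 [P]\cdot[Q]=\int_{\RR^n}[P\cap(z+Q)]\,dz .
\end{equation}
He conjectured that certain finite-dimensional subalgebras for this product
satisfy the injective hard Lefschetz property and the Hodge--Riemann
relations. This would give a new proof of the Dowling--Wilson inequalities
for real vector configurations, established by Huh and Wang \cite{HuhWang}.
He proved the conjecture in degree one, and the purpose of this note is to
give a simpler proof of that theorem.

\subsection{Main results}
The setting of \cite{Wannerer} is a real vector space with a positive
density. After choosing an inner product, we may take it to be $\RR^n$ with
the Lebesgue measure. We assume $n\ge2$ and write
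$\Pi^*=\bigoplus_{k=0}^n\Pi^k$ for the polytope algebra graded by
codimension, so that $\Pi^k$ is homogeneous of degree $n-k$ under dilations.
The component generated by the class of a point is tensored with $\RR$, and
we identify $\Pi^n=\RR$ by sending this class to $1$.

The component of $[P]$ in $\Pi^1$ is denoted by $\ell_P$. The Euler--Verdier
involution $\sigma$ acts on $\Pi^k$ as $(-1)^k$ times the map induced by
$P\mapsto -P$. For polytopes $C_1,\dots,C_{n-2}$ we put
$\ell_{\mathbf C}=\ell_{C_1}\cdots\ell_{C_{n-2}}$. By a facet we mean a face
of dimension $n-1$.

\begin{definition}
Let $E$ be a finite set of lines through the origin that span $\RR^n$.
\begin{enumerate}
\item $\A^*(E)$ is the subalgebra generated by the elements $\ell_P$ for
which all facet normals of $P$ lie on lines of $E$.
\item $\Kc(E)$ consists of those generators $\ell_P$ for which $P$ is
centrally symmetric and has a facet normal on every line of $E$.
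\end{enumerate}
\end{definition}

\begin{theorem}[Wannerer]\label{thm:main}
Let $\ell_{C_0},\dots,\ell_{C_{n-2}}\in\Kc(E)$.
\begin{enumerate}
\item \emph{Injective hard Lefschetz property.} Multiplication by
$\ell_{\mathbf C}$ maps $\A^1(E)$ injectively into $\A^{n-1}(E)$.
\item \emph{Hodge--Riemann relations.} Every nonzero $x\in\A^1(E)$ with
$x\cdot\ell_{C_0}\cdot\ell_{\mathbf C}=0$ satisfies
$\sigma(x)\cdot x\cdot\ell_{\mathbf C}>0$.
\end{enumerate}
\end{theorem}

The following inequality is an ingredient of the original proof. Here it
comes out of the same argument as Theorem~\ref{thm:main}.

\begin{theorem}[Wannerer]\label{thm:AF}
If the polytopes $C_1,\dots,C_{n-2}$ are centrally symmetric, then
\[
 \bigl(\sigma(x)\cdot\ell_Q\cdot\ell_{\mathbf C}\bigr)^2\ \ge\
 \bigl(\sigma(x)\cdot x\cdot\ell_{\mathbf C}\bigr)
 \bigl(\sigma(\ell_Q)\cdot\ell_Q\cdot\ell_{\mathbf C}\bigr)
\]
for all $x\in\Pi^1$ and all polytopes $Q$.
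\end{theorem}

The only earlier proof we know is the one in \cite{Wannerer}. It constructs a
pullback and an exterior product in order to express
$\ell_{P_1}\cdots\ell_{P_n}$ as a higher-rank mixed volume.
Theorem~\ref{thm:AF} is then derived, with the help of Minkowski's existence
theorem, from an inequality of Kotrbat\'y and Wannerer \cite{KW}. The latter
rests on the Alesker--Fourier transform of smooth valuations and on the
classical Alexandrov--Fenchel inequality. The equality case requires a further
induction, which uses Poincar\'e duality and the Sylvester--Gallai theorem.

None of these tools is used below, nor is any result of \cite{Wannerer}.
Apart from elementary facts about polytopes and the spectral theorem for
matrices, we use only McMullen's description of the vector space $\Pi^*$ by
face volumes and normal cones. In this description \eqref{eq:def} becomes
addition of cones, and the Hodge--Riemann form splits according to parity.
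The odd part is a sum of squares. The even part is handled by one induction
that yields the inequality and its strictness together.

\begin{remark}
Several ingredients have a history. The computation in
Section~\ref{sec:product} is the standard one behind the translative integral
formulas for polytopes \cite[Section~5.2]{SchneiderWeil}, and the resulting
product rule appears in \cite{Wannerer} for cones that are linear subspaces.
Alesker \cite{Alesker} treated even and odd valuations separately when
deducing geometric inequalities from Hodge--Riemann relations; we use parity
in the opposite direction. The even part amounts to the Alexandrov--Fenchel
inequality for zonotopes, whose equality cases are known
\cite{Schneider:Zonoids,SvH:Extremals}; see \cite{MNY} for an analogue for
matroids. We prove what we need by the Bochner method of Shenfeld and van
Handel \cite{SvH:Bochner}, passing as in \cite{Wannerer} to the hyperplanes
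orthogonal to the lines of $E$. What this note adds is the reduction to these
two finite problems and the direct solution of the odd one.
\end{remark}

\section{Preliminaries}

\subsection{Quadratic forms}
We need two classical facts.

\begin{lemma}\label{lemma:hyp}
Let $B$ be a symmetric bilinear form that is negative definite on some linear
hyperplane, and suppose $B(g,g)>0$. Then $B$ is negative definite on
$\{x\colon B(x,g)=0\}$, and $B(x,g)^2\ge B(x,x)B(g,g)$ for all $x$.
\end{lemma}

\begin{proof}
If $x\ne0$, $B(x,g)=0$, and $B(x,x)\ge0$, then $B$ is positive semidefinite
on the plane spanned by $x$ and $g$. This is impossible, since the plane
contains a nonzero vector of the given hyperplane. For the inequality, apply
the first assertion to $x-\frac{B(x,g)}{B(g,g)}\,g$.
\end{proof}

\begin{lemma}\label{lemma:line}
If $t_1,\dots,t_m$ and $\gamma_1,\dots,\gamma_m$ are real numbers with
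$\sum_i\gamma_i=0$, then
\[
 \sum_{i,j}\gamma_i\gamma_j|t_i-t_j|
 =-2\int_\RR\Bigl(\sum_{i\colon t_i\le t}\gamma_i\Bigr)^2dt\le0 .
\]
The sum vanishes only if $\sum_{i\colon t_i=t}\gamma_i=0$ for every $t$.
\end{lemma}

\begin{proof}
With $\chi_i=\one_{[t_i,\infty)}$ we have
$|t_i-t_j|=\int(\chi_i-\chi_j)^2$ and
$\sum_{i,j}\gamma_i\gamma_j(\chi_i-\chi_j)^2=-2(\sum_i\gamma_i\chi_i)^2$.
If the integral vanishes, so do the jumps of $\sum_i\gamma_i\chi_i$.
\end{proof}

\subsection{The polytope algebra}
For a linear subspace $L\subseteq\RR^n$, let $\Sigma(L)$ be the real span of
the indicator functions of polyhedral cones in $L$, modulo equality almost
everywhere in $L$. Put
\[
 \Sigma^k=\bigoplus_{\dim L=k}\Sigma(L),\qquad
 \Sigma^*=\bigoplus_{k=0}^n\Sigma^k .
\]
The indicator function $\one_N$ of a cone $N$ is always regarded as an
element of the summand indexed by the linear span of $N$. For a nonempty face
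$F$ of a polytope $P$, including $F=P$, we denote by $\bar F$ the linear
subspace parallel to $\aff F$, by $\vol(F)$ its volume in dimension $\dim F$,
and by $N(F,P)$ its outer normal cone, which spans $\bar F^\perp$.

\begin{theorem}[{McMullen \cite[Theorems 1 and 5]{McMullen:Algebra}}]
The assignment
\[
 [P]\mapsto\sum_F\vol(F)\,\one_{N(F,P)}
\]
defines an injective linear map $\Pi^*\to\Sigma^*$ that preserves degrees.
\end{theorem}

McMullen writes $\Sigma(L)$ as the tensor product of $\RR$ with the cone
group of $L$. The two spaces agree, as one sees by cutting any finite family
of cones into the chambers of a hyperplane arrangement.

From now on we identify $\Pi^*$ with its image. Then $\Pi^n$ consists of the
constant functions on $\RR^n$, and
\[
 (\sigma f)(\xi)=(-1)^{\dim L}f(-\xi),\qquad f\in\Sigma(L).
\]
For each subspace $L$ we have $\one_L\in\Pi^*$, because $\one_L$ is a
homogeneous component of the class of a unit cube in $L^\perp$. Finally, an
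element $x\in\Sigma^1$ can be viewed as a finitely supported function on the
unit sphere. The value of $\ell_P$ at $u$ is the volume of the facet with
outer normal $u$, or zero if there is no such facet. Since the elements
$\ell_P$ span $\Pi^1$, the divergence theorem gives
\begin{equation}\label{eq:balance}
 \sum_{u\in S^{n-1}}x(u)\,u=0\qquad\text{for all }x\in\Pi^1 .
\end{equation}

\section{Construction of the intersection product}\label{sec:product}

Let $f_j\in\Sigma(L_j)$ for $j=1,\dots,k$. If the sum $L_1+\dots+L_k$ is not
direct, we put $f_1\cdots f_k=0$. Otherwise we define
$f_1\cdots f_k\in\Sigma(L_1+\dots+L_k)$ by
\begin{equation}\label{eq:product}
 (f_1\cdots f_k)(\xi_1+\dots+\xi_k)
 =\sin(L_1,\dots,L_k)\,f_1(\xi_1)\cdots f_k(\xi_k),\qquad \xi_j\in L_j ,
\end{equation}
where $\sin(L_1,\dots,L_k)$ is the volume of the parallelepiped spanned by
orthonormal bases of the $L_j$. Since
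$\sin(L_1,L_2)\sin(L_1+L_2,L_3,\dots,L_k)=\sin(L_1,\dots,L_k)$, this makes
$\Sigma^*$ a commutative, associative, graded algebra. Its unit is
$\one_{\{0\}}$, and $\sigma$ is an automorphism.

\begin{proposition}\label{prop:product}
The subspace $\Pi^*$ is a subalgebra of $\Sigma^*$, and its multiplication
satisfies \eqref{eq:def}.
\end{proposition}

\begin{proof}
For faces $F$ of $P$ and $G$ of $Q$, put
$R_z(F,G)=\relint F\cap(z+\relint G)$. The nonempty sets of this form
partition $P\cap(z+Q)$ into the relative interiors of its faces. The normal
cone along $R_z(F,G)$ is $N(F,P)+N(G,Q)$, because a normal cone is generated
by the normals of the active inequalities. If $\bar F+\bar G\ne\RR^n$, then
$R_z(F,G)$ is empty for $z$ outside the null set $F-G$. Hence, for almost all
$z$,
\begin{equation}\label{eq:integrand}
 [P\cap(z+Q)]=\sum_{\bar F+\bar G=\RR^n}
 \vol\bigl(R_z(F,G)\bigr)\,\one_{N(F,P)+N(G,Q)},
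\end{equation}
with volumes taken in dimension $\dim F+\dim G-n$.

To integrate a coefficient, write $z=\zeta+\eta$ with $\zeta\in\bar G$ and
$\eta\in\bar G^\perp$. Integration over $\zeta$ gives $\vol(G)$ times the
volume of the slice $\relint F\cap(\eta+\aff G)$. These slices are the fibers
of the orthogonal projection of $\relint F$ to $\bar G^\perp$. The projection
$\bar F\to\bar G^\perp$ has the same Jacobian as its adjoint, the projection
$\bar G^\perp\to\bar F$, namely $\sin(\bar F^\perp,\bar G^\perp)$. Therefore
\[
 \int_{\RR^n}\vol\bigl(R_z(F,G)\bigr)\,dz
 =\sin(\bar F^\perp,\bar G^\perp)\vol(F)\vol(G).
\]
As $\bar F+\bar G=\RR^n$ means $\bar F^\perp\cap\bar G^\perp=\{0\}$, the
integral of \eqref{eq:integrand} is the product of $[P]$ and $[Q]$ in
$\Sigma^*$. It belongs to $\Pi^*$, since almost all values of the integrand
lie in one finite-dimensional subspace of $\Pi^*$.
\end{proof}

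\section{The degree one case}

Let $E=\{L_1,\dots,L_m\}$ be a set of $m$ lines spanning $\RR^n$. We work in
the finite-dimensional space
\[
 X(E)=\Pi^1\cap\bigoplus_{i=1}^m\Sigma(L_i),
\]
which contains $\A^1(E)$. An element $\sum_ic_i\one_{L_i}$ with all $c_i>0$
is called \emph{positive}. The elements of $\Kc(E)$ are positive, and by
\eqref{eq:product} a product of $n$ positive elements is a positive number.

\begin{theorem}\label{thm:signature}
If $g_1,\dots,g_{n-2}\in X(E)$ are positive, then the bilinear form
\[
 B(x,y)=-\sigma(x)\cdot y\cdot g_1\cdots g_{n-2}
\]
on $X(E)$ is symmetric, and it is negative definite on some hyperplane.
\end{theorem}

We first deduce the two theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $g_j=\ell_{C_j}$. Since $\sigma(g_0)=-g_0$, we have $B(g_0,g_0)>0$ and
$B(g_0,x)=x\cdot\ell_{C_0}\cdot\ell_{\mathbf C}$. Thus (b) follows from
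Theorem~\ref{thm:signature} and Lemma~\ref{lemma:hyp}. If
$x\cdot\ell_{\mathbf C}=0$, then both products in (b) vanish, and so $x=0$.
This proves (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AF}]
Choose $E$ so large that $X(E)$ contains $x$, $\ell_Q$, and all $\ell_{C_j}$.
For $\varepsilon>0$ the elements
$g_j=\ell_{C_j}+\varepsilon\sum_i\one_{L_i}$ are positive. The number
$B(\ell_Q,\ell_Q)=\ell_{-Q}\cdot\ell_Q\cdot g_1\cdots g_{n-2}$ is nonnegative
by \eqref{eq:product}. Hence $B(x,\ell_Q)^2\ge B(x,x)B(\ell_Q,\ell_Q)$,
trivially if that number is zero and by Lemma~\ref{lemma:hyp} otherwise. Now
let $\varepsilon\to0$.
\end{proof}

\subsection{Splitting by parity}
The automorphism $\sigma$ multiplies both $\Pi^n$ and $g_1\cdots g_{n-2}$ by
$(-1)^n$. Applying it to the definition of $B$ gives $B(x,y)=B(y,x)$. Since
$\sigma$ preserves $X(E)$, we have a decomposition
\[
 X(E)=X_+(E)\oplus X_-(E)
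\]
into even functions, on which $\sigma=-1$, and odd functions, on which
$\sigma=1$. For even $x$ and odd $y$, the definition of $B$ gives
$B(x,y)=-B(y,x)$, so the two summands are orthogonal.
Theorem~\ref{thm:signature} is therefore a consequence of
Propositions~\ref{prop:odd} and~\ref{prop:even} below.

For a vector $v\ne0$, define $s_v,d_v\in\Sigma(\RR v)$ by
\[
 s_v(tv)=|v|,\qquad d_v(tv)=|v|\sgn t,
\]
and put $s_0=d_0=0$.

\subsection{The odd part}

\begin{proposition}\label{prop:odd}
The form $B$ is negative definite on $X_-(E)$.
\end{proposition}

\begin{proof}
Let $y\in X_-(E)$ be nonzero. Then $y=\sum_id_{w_i}$ with vectors
$w_i\in L_i$, not all zero, and $\sum_iw_i=0$ by \eqref{eq:balance}. A
subspace spanned by lines of $E$ is called a \emph{flat}. For a flat $F$ put
\[
 w(F)=\sum_{L_i\subseteq F}w_i\in F .
\]
By \eqref{eq:product}, we have $g_1\cdots g_{n-2}=\sum_Wc_W\one_W$, where $W$
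runs over all flats of dimension $n-2$ and every $c_W$ is positive. Thus
$B(y,y)=-\sum_Wc_W\,y^2\cdot\one_W$. We show that all the numbers
$y^2\cdot\one_W$ are nonnegative and that one of them is positive.

Fix $W$. Being an element of $\Pi^n$, the function $y^2\cdot\one_W$ is
constant almost everywhere, so we may compute it at a generic point $\xi$.
Choose an orthonormal basis $e_1,e_2$ of $W^\perp$ with
$\xi\equiv\rho e_2\pmod W$ and $\rho>0$. The lines contained in $W$
contribute nothing, and we omit their indices in this computation. For the
other lines, genericity gives $\xi\notin W+L_i$, and so
\[
 W+L_i=W+\RR(e_1+t_ie_2),\qquad w_i\equiv\gamma_i(e_1+t_ie_2)\pmod W
\]
for certain numbers $t_i,\gamma_i$ with $\sum_i\gamma_i=0$. We claim that
\[
 (d_{w_i}\cdot d_{w_j}\cdot\one_W)(\xi)=-\gamma_i\gamma_j|t_i-t_j| .
\]
Both sides vanish if $\gamma_i\gamma_j=0$ or $t_i=t_j$. Otherwise, by
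\eqref{eq:product}, the absolute value of the left side is the area
$|\gamma_i\gamma_j(t_i-t_j)|$ spanned by the projections of $w_i$ and $w_j$
to $W^\perp$. Its sign is $-\sgn(\gamma_i\gamma_j)$, because
\[
 \xi\equiv\frac{\rho}{t_i-t_j}
 \Bigl(\frac{w_i}{\gamma_i}-\frac{w_j}{\gamma_j}\Bigr)\pmod W .
\]
This proves the claim. Lemma~\ref{lemma:line} now gives
$y^2\cdot\one_W\ge0$. In the case of equality,
$\sum_{i\colon t_i=t}\gamma_i=0$ for all $t$, which says that
\begin{equation}\label{eq:equality}
 w(H)\in W\quad\text{for every flat $H\supseteq W$ of dimension $n-1$.}
\end{equation}

It remains to find a flat $W$ that violates \eqref{eq:equality}. Since
$w(L_i)=w_i\neq0$ for some $i$, there is a flat $H$ that is maximal with the
property $w(H)\ne0$. We have $H\ne\RR^n$, as $w(\RR^n)=0$. Let
$G_1,\dots,G_k$ be the flats of dimension $\dim H+1$ that contain $H$. Each
line of $E$ outside $H$ lies in exactly one of them, and so, by maximality,
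\[
 -w(H)=w(\RR^n)-w(H)=\sum_{j=1}^k\bigl(w(G_j)-w(H)\bigr)=-k\,w(H).
\]
Hence $k=1$. Then $G_1$ contains all lines of $E$, and $\dim H=n-1$. Expand
$w(H)$ in a basis of $H$ taken from lines of $E$, and delete a basis vector
whose coefficient is nonzero. The remaining vectors span a flat $W$ of
dimension $n-2$ with $w(H)\notin W$.
\end{proof}

\subsection{The even part}
If $v_i$ spans $L_i$, then $s_{v_1},\dots,s_{v_m}$ is a basis of $X_+(E)$. On
this space $B(x,y)=x\cdot y\cdot g_1\cdots g_{n-2}$, and \eqref{eq:product}
reads
\begin{equation}\label{eq:det}
 s_{u_1}\cdots s_{u_n}=|\det(u_1,\dots,u_n)|,\qquad u_1,\dots,u_n\in\RR^n .
\end{equation}

\begin{proposition}\label{prop:even}
The form $B$ is negative definite on some hyperplane of $X_+(E)$.
\end{proposition}

\begin{proof}
We use induction on $n$. If $n=2$, rotate the coordinates so that
$v_i=(1,t_i)$ spans $L_i$. The $t_i$ are distinct and
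$B(s_{v_i},s_{v_j})=|t_i-t_j|$, so Lemma~\ref{lemma:line} gives the claim.

Let $n\ge3$, and scale the $v_i$ so that $g_1=\sum_is_{v_i}$. Then
\[
 B=\sum_iB_i,\qquad\text{where}\quad
 B_i(x,y)=x\cdot y\cdot s_{v_i}\cdot g_2\cdots g_{n-2}.
\]
The orthogonal projection $\pi_i$ onto $v_i^\perp$ maps the lines of
$E\setminus\{L_i\}$ onto a set $E_i$ of lines spanning $v_i^\perp$. It
induces a linear map $\pi_i\colon X_+(E)\to X_+(E_i)$,
$s_v\mapsto s_{\pi_iv}$, which takes positive elements to positive elements.
By \eqref{eq:det},
\[
 B_i(x,y)=|v_i|\;\pi_ix\cdot\pi_iy\cdot\pi_ig_2\cdots\pi_ig_{n-2},
\]
where the product is computed in $v_i^\perp$. Thus $p_i:=B_i(g_1,g_1)>0$, and
the inductive hypothesis and Lemma~\ref{lemma:hyp} give
\begin{gather}
 B_i(x,x)\le B_i(x,g_1)^2/p_i,\label{eq:local}\\
 B_i(x,x)=B_i(x,g_1)=0\quad\Longrightarrow\quad\pi_ix=0.\label{eq:strict}
\end{gather}

Put $M_{ij}=B(s_{v_i},s_{v_j})$, so that $\sum_jM_{ij}=p_i$. For $i\ne j$ we
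have $M_{ij}>0$, because $v_i,v_j$ extend to a basis of $\RR^n$ within
$\{v_1,\dots,v_m\}$. Consider the eigenvalue problem
\[
 \sum_jM_{ij}a_j=\lambda p_ia_i,\qquad i=1,\dots,m .
\]
It is self-adjoint for the inner product $\sum_ip_ia_ia_i'$, and the constant
vectors solve it with $\lambda=1$. By the spectral theorem, it suffices to
show that $\lambda<0$ for every nonconstant solution $a$; then $B$ is
negative definite on the hyperplane $\sum_ip_ia_i=0$.

Normalize $a$ by $\sum_ip_ia_i^2=1$ and put $x=\sum_ia_is_{v_i}$. Then
$B(x,x)=\lambda$ and
\[
 1-\lambda=\frac12\sum_{i,j}M_{ij}(a_i-a_j)^2>0 .
\]
Moreover, $B_i(x,g_1)=B(x,s_{v_i})=\lambda p_ia_i$, so that \eqref{eq:local}
yields
\[
 \lambda=\sum_iB_i(x,x)\le\sum_i\lambda^2p_ia_i^2=\lambda^2 .
\]
Together these inequalities give $\lambda\le0$.

Suppose $\lambda=0$. Then $B_i(x,g_1)=0$ for all $i$, and the numbers
$B_i(x,x)$ are nonpositive with sum zero. By \eqref{eq:strict}, $\pi_ix=0$
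for all $i$. Consequently,
\[
 h(\xi)=\sum_ja_j|\langle v_j,\xi\rangle|
\]
vanishes for $\xi\in v_i^\perp$, since it is then the value at $\pi_ix$ of
the linear functional $s_v\mapsto|\langle v,\xi\rangle|$. As the $v_i$ span
$\RR^n$, the hyperplanes $v_i^\perp$ cut $\RR^n$ into pointed cones. On each
of them $h$ is linear and vanishes on the extreme rays, so $h=0$. But at a
point that lies on $v_i^\perp$ and on none of the other hyperplanes, $h$ is
differentiable only if $a_i=0$. Hence $a=0$, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:signature}, and with it the
proofs of Theorems~\ref{thm:main} and~\ref{thm:AF}.

\begin{remark}
Two variants stated in \cite{Wannerer} follow by the arguments used there.
\begin{enumerate}
\item In the setting of Theorem~\ref{thm:main}, consider $B$ on all of
$\Pi^1$, and let $Q$ be any polytope with $B(\ell_Q,\ell_Q)\neq0$. Then
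$x\in\A^1(E)$ and $B(x,\ell_Q)=B(x,x)=0$ imply $x=0$. Indeed, by
Theorem~\ref{thm:AF}, $B$ is negative semidefinite on the orthogonal
complement of $\ell_Q$. By the Cauchy--Schwarz inequality, $x$ is orthogonal
to this complement, hence to all of $\Pi^1$, and in particular to
$\ell_{C_0}$. Now Theorem~\ref{thm:main}(b) applies.
\item For convex bodies $K_1,\dots,K_n$, let $\wtV(K_1,\dots,K_n)$ be the
coefficient of $(\lambda_1\cdots\lambda_n)^{n-1}$ in the volume of
\[
 \{(z_1-z_2,\dots,z_1-z_n)\colon z_j\in\lambda_jK_j\}\subseteq(\RR^n)^{n-1}.
\]
It is a multiple of a mixed volume and hence continuous. For polytopes,
iterating \eqref{eq:def} shows that the volume of this set is the component
of $[\lambda_1K_1]\cdots[\lambda_nK_n]$ in $\Pi^n$, so that
$\wtV(K_1,\dots,K_n)=\ell_{K_1}\cdots\ell_{K_n}$. By approximation,
Theorem~\ref{thm:AF} gives
\[
 \wtV(K,-L,\mathbf C)^2\ge\wtV(K,-K,\mathbf C)\,\wtV(L,-L,\mathbf C)
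\]
for all convex bodies $K,L$ and all $(n-2)$-tuples $\mathbf C$ of centrally
symmetric convex bodies.
\end{enumerate}
\end{remark}

\end{document}
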